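# Sign retrieval from band-limited frames without matching signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaifari, Daubechies, Grohs and Thakur proved that a real function $f$ with exponential decay is determined up to sign by unsigned samples of its convolutions with a band-limited semi-discrete frame. The known arguments recover each convolution up to a sign and then propagate the signs from filter to filter. We give a shorter, self-contained proof with no propagation. If $h\ne\pm f$, the spectra of $f+h$ and $f-h$ must meet, and one filter located at a meeting point distinguishes $h$ from $f$. The argument also identifies exactly what can replace exponential decay. We show, too, that an overlap property used in the original proof must be counted among the hypotheses.

## 1. The theorem and what is new

We write $\hat g(\xi)=\int g(x)e^{-2\pi i x\cdot\xi}\,dx$. A function is *nonzero* if it does not vanish almost everywhere, and $\operatorname{supp}$ is the closed essential support. For $g,\psi\in L^2(\mathbb R^d)$, Parseval's identity gives, at every $x$,
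$$
(g*\psi)(x)=\int \hat g(\xi)\hat\psi(\xi)e^{2\pi i x\cdot\xi}\,d\xi. \tag{1}
$$

The setting of [1] is a family of real-valued filters $\psi_\lambda\in L^2(\mathbb R^d)$ and lattices $X_\lambda$, $\lambda\in\Lambda$, with the following properties.

- **(F) Frame.** There are $0<A\le B$ with $A\le\sum_\lambda|\hat\psi_\lambda|^2\le B$ a.e.
- **(S) Sign-blind sampling.** For some invertible matrices $M_\lambda$,
$$\operatorname{supp}\hat\psi_\lambda\subseteq M_\lambda[-\tfrac12,\tfrac12]^d,\qquad X_\lambda=\tfrac12M_\lambda^{-T}\mathbb Z^d.$$
- **(C) Cover.** There are nonempty open sets $U_\lambda\subseteq\operatorname{supp}\hat\psi_\lambda$ that cover $\mathbb R^d$.
- **(O) Overlap.** If $U_\lambda\cap U_\mu\ne\emptyset$, then $\hat\psi_\lambda\hat\psi_\mu$ is nonzero.

In [1] the lattice is written $\frac12M^{-T}D^{-1}\mathbb Z^d$, with $D$ diagonal and $D\ge I$. Replacing $M$ by $MD$ puts it in the form (S).

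**Theorem 1** ([1, Theorem 1]). *Assume* (F), (S), (C) *and* (O). *Let $f,h\in L^2(\mathbb R^d)$ be real-valued, with $\int|f(x)|e^{\alpha|x|}\,dx<\infty$ for some $\alpha>0$. If*
$$|(f*\psi_\lambda)(x)|=|(h*\psi_\lambda)(x)|\qquad\text{for all }\lambda\in\Lambda,\ x\in X_\lambda,$$
*then $h=f$ or $h=-f$.*

No decay is required of $h$, and the critical sampling rate is included.

### The overlap condition

A stronger form of (O) is stated in [1, Remark 2] as a consequence of (C), and the proof there relies on it. The implication holds when the $\hat\psi_\lambda$ are continuous. For general measurable $\hat\psi_\lambda$ it fails, and so does the theorem if (O) is omitted (Section 4). We therefore list (O) explicitly. It asks for nothing beyond what the original proof uses.

The ordinary situation is that the filters are *nondegenerate*:

- **(N)** $\hat\psi_\lambda\ne0$ almost everywhere on $U_\lambda$, for every $\lambda$.

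This implies (O). It is also how supports are treated in [1, Section 5], where one divides by $\hat\psi_\lambda$ on its support. If the $\hat\psi_\lambda$ are continuous with no common zero, then (C) and (N) hold with $U_\lambda=\{\hat\psi_\lambda\neq0\}$. This covers the Meyer wavelets and curvelets of [1]. We prove Theorem 1 for degenerate filters as well.

### Previous proofs

The proof in [1] has four stages.

1. Recover every $f*\psi_\lambda$ up to a sign $\sigma_\lambda$. This extends a one-dimensional theorem of Thakur [2], by an argument of Alaifari and Grohs [3].
2. For each overlapping pair, find a region where $\hat f$, $\hat\psi_\lambda$ and $\hat\psi_\mu$ do not vanish. Divide by the filters there to match $\sigma_\lambda$ with $\sigma_\mu$.
3. Propagate the signs through an inductively built sequence of compact sets and nested finite subcovers.
4. Invert the frame.

The most economical later treatment I know is that of Führ and Getter [4, Lemma 2.6 and Corollary 2.7], written for unsampled data. They match two signs by computing $f*\psi_\lambda*\psi_\mu$ in two ways. They then propagate along the equivalence relation generated by $f*\psi_\lambda*\psi_\mu\ne0$. To obtain Theorem 1 this way, one adds stages 1 and 4 and a proof that all indices are equivalent. Other later uniqueness theorems [5, 6, 7] concern band-limited signals or specially chosen wavelets, and do not contain Theorem 1.

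### What is new

We start from $h\ne\pm f$ and find one measurement on which the two functions differ. The new point is to apply connectedness to the **spectra of $f+h$ and $f-h$**, rather than to the network of filters.

Under (N), this replaces stages 2–4 by the observation that these two closed sets meet. No local signs, pairs of filters, chains or frame bounds occur. For degenerate filters the same argument works with a modified notion of spectrum, using (O) and the lower frame bound once each.

The support argument also gives two further results.

- Uniqueness among integrable competitors $h$ needs neither (F) nor (O) (Proposition 3). It holds even for frames with $\psi_\lambda*\psi_\mu=0$ for all $\lambda\ne\mu$, where no two signs can be matched on an overlap.
- The signals determined by every nondegenerate family are exactly those whose spectrum is connected modulo $\xi\mapsto-\xi$ (Theorem 4).

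Passing to $f\pm h$ is a standard device in real phase retrieval [8, 9]. Step 2 below is essentially the product argument of [3] and [1, Proposition 1]. I claim no novelty for it and prove it in full. The only outside tools in the proof of Theorem 1 are basic Fourier analysis and the isolation of zeros of a holomorphic function of one variable.

## 2. Proof of Theorem 1

We need one classical fact.

**Lemma 2.** *If $g$ is nonzero and $\int|g(x)|e^{\alpha|x|}\,dx<\infty$ for some $\alpha>0$, then $\hat g\ne0$ almost everywhere.*

*Proof.* Choose $\xi_0$ with $\hat g(\xi_0)\ne0$. For each unit vector $\theta$, the function $t\mapsto\hat g(\xi_0+t\theta)$ extends holomorphically to $|\operatorname{Im}t|<\alpha/(2\pi)$ and does not vanish at $0$. So it has at most countably many zeros. Polar coordinates about $\xi_0$ show that the zero set of $\hat g$ is null. ∎

Suppose that $h\ne\pm f$, so that
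$$u=f+h\quad\text{and}\quad v=f-h$$
are nonzero. Since $f$, $h$ and the filters are real,
$$
|f*\psi_\lambda|^2-|h*\psi_\lambda|^2=(u*\psi_\lambda)\,(v*\psi_\lambda). \tag{2}
$$
We find $\lambda$ and $x\in X_\lambda$ at which this product is not zero. Say that $\psi_\lambda$ *kills* $g$ if $\hat g\hat\psi_\lambda=0$ a.e.

### Step 1. Some filter kills neither $u$ nor $v$

*Nondegenerate filters.* The supports of $\hat u$ and $\hat v$ are nonempty closed sets. If they were disjoint, the support of $2\hat f=\hat u+\hat v$ would be their union, which is nonempty and disconnected. But $\operatorname{supp}\hat f$ is $\mathbb R^d$ or empty, by Lemma 2. So the two supports share a point $\xi$. Choose $\lambda$ with $\xi\in U_\lambda$. Neither $\hat u$ nor $\hat v$ vanishes a.e. on this neighbourhood of $\xi$, so by (N) the filter $\psi_\lambda$ kills neither $u$ nor $v$.

*Arbitrary filters satisfying* (O). If $f=0$, take any filter that does not kill $h$; one exists by (F). If $f\ne0$, replace $\operatorname{supp}\hat g$ by the closed set
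$$S(g)=\mathbb R^d\setminus\bigcup\{U_\lambda:\ \psi_\lambda\text{ kills }g\}.$$
(This imitates Beurling's definition of the spectrum, using only the given filters.)

The sets $S(u)$ and $S(v)$ cover $\mathbb R^d$. Indeed, if $\psi_\lambda$ kills $u$ and $\psi_\mu$ kills $v$, then $\hat f\hat\psi_\lambda\hat\psi_\mu=0$ a.e., so $U_\lambda\cap U_\mu=\emptyset$ by Lemma 2 and (O). By connectedness, either $S(u)$ and $S(v)$ share a point $\xi$, or one of them is $\mathbb R^d$. In the first case, any $\lambda$ with $\xi\in U_\lambda$ works. In the second, say $S(u)=\mathbb R^d$. Then no filter kills $u$, and by (F) some filter does not kill $v$.

### Step 2. Such a filter has a distinguishing sample

Fix the filter from Step 1 and drop the index $\lambda$. The functions $p=\hat u\hat\psi$ and $q=\hat v\hat\psi$ are nonzero, integrable, and supported in $M[-\frac12,\frac12]^d$. By (1) and Lemma 2, applied to $p$ and $q$, the product
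$$
w(x):=(u*\psi)(x)\,(v*\psi)(x)=\int_{M[-1,1]^d}(p*q)(\xi)\,e^{2\pi i x\cdot\xi}\,d\xi
$$
is different from zero almost everywhere. Hence the integrable function $p*q$ is nonzero. For $n\in\mathbb Z^d$,
$$
w\big(\tfrac12M^{-T}n\big)=|\det M|\int_{[-1,1]^d}(p*q)(M\eta)\,e^{\pi i n\cdot\eta}\,d\eta .
$$
Up to a constant, these are the Fourier coefficients of a nonzero integrable function on $[-1,1]^d$, so they do not all vanish. Thus $w(x)\ne0$ for some $x\in X$. By (2), $|(f*\psi)(x)|\ne|(h*\psi)(x)|$. This proves Theorem 1. ∎

## 3. Two consequences of the support argument

Nothing in the rest of the paper is needed for Theorem 1. Note that Step 2 used only (S) and the fact that the functions are real.

**Proposition 3.** *If $h$ is also integrable, then Theorem 1 holds under* (S) *and* (C) *alone.*

*Proof.* Let $h\neq\pm f$. The first paragraph of Step 1, before it uses (N), gives a set $U_\lambda$ that meets both $\operatorname{supp}\hat u$ and $\operatorname{supp}\hat v$. Since $\hat u$ is now continuous, $U_\lambda\cap\{\hat u\ne0\}$ is a nonempty open subset of $\operatorname{supp}\hat\psi_\lambda$. So $\hat\psi_\lambda$ does not vanish a.e. on it, and $\psi_\lambda$ does not kill $u$. The same holds for $v$. Apply Step 2. ∎

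Call a closed set *split* if it is the union of two disjoint nonempty closed sets, each symmetric under $\xi\mapsto-\xi$.

**Theorem 4.** *For real-valued $f\in L^2(\mathbb R^d)$, the following are equivalent.*

(a) *The set $\operatorname{supp}\hat f$ is not split.*

(b) *For every family of real filters and lattices satisfying* (S), (C) *and* (N), *the unsigned samples determine $f$ up to sign among all real-valued $L^2$ functions.*

*If* (a) *fails, uniqueness fails for some such family with $A=B=1$ in* (F), *even without sampling.*

*Proof.* Assume (a), and let $h\ne\pm f$ be real. The supports of $\hat u$ and $\hat v$ are symmetric because $u$ and $v$ are real. If they were disjoint, they would split $\operatorname{supp}\hat f$. So they meet, and Steps 1 and 2 give a distinguishing sample.

Conversely, suppose that $S_1$ and $S_2$ split $\operatorname{supp}\hat f$. Take a locally finite continuous partition of unity $\{\rho_n\}$ in which each $\rho_n$ is nonzero and has compact support disjoint from $S_1$ or from $S_2$. Put
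$$
\hat\psi_n(\xi)=\Big(\frac{\rho_n(\xi)+\rho_n(-\xi)}2\Big)^{1/2},\qquad U_n=\{\hat\psi_n>0\}.
$$
These filters are real and band-limited, so lattices as in (S) exist. They satisfy (C), (N) and $\sum_n|\hat\psi_n|^2=1$.

Define $h$ by $\hat h=(\mathbf 1_{S_1}-\mathbf 1_{S_2})\hat f$. Then $h$ is real. Also $h\ne\pm f$, since neither of the closed sets $S_i$ contains $\operatorname{supp}\hat f$. Each $\hat\psi_n$ vanishes on $S_1$ or on $S_2$, so $h*\psi_n=\pm f*\psi_n$ for every $n$. ∎

## 4. Condition (O) cannot be omitted

There is a Borel set $E_0\subset\mathbb R$ such that both $E_0$ and its complement have positive measure in every interval; see [10]. The symmetric set $E=\{\xi\in\mathbb R^d:|\xi|\in E_0\}$ and its complement then have positive measure in every nonempty open set.

Let $R_n=\{n\le|\xi|<n+1\}$, so that $R_{-1}=\emptyset$. For $n\ge0$ put
$$
W_n=(R_n\cap E)\cup(R_{n-1}\setminus E),\qquad \hat\psi_n=\mathbf 1_{W_n}.
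$$
The sets $W_n$ are bounded and symmetric, and they partition $\mathbb R^d$. So the $\psi_n$ are real and band-limited, and (F) holds with $A=B=1$. Moreover,
$$
\operatorname{supp}\hat\psi_n=\{n-1\le|\xi|\le n+1\}\supset U_n:=\{n-1<|\xi|<n+1\},
$$
so (C) holds. Choose any lattices satisfying (S).

Let $f$ be any nonzero real $L^2$ function with exponential decay, and define
$$\hat h=(1-2\cdot\mathbf 1_{W_0})\hat f.$$
Then $h\in L^2$ is real, $h*\psi_0=-f*\psi_0$, and $h*\psi_n=f*\psi_n$ for $n\ge1$. All unsigned samples agree. Yet $h\ne\pm f$, because $\hat f\neq0$ a.e. by Lemma 2.

Thus (F), (S) and (C) alone do not give uniqueness in $L^2$. In this example $\psi_m*\psi_n=0$ whenever $m\ne n$, so there is no overlap along which to propagate a sign. Proposition 3 nevertheless shows that $f$ is determined up to sign among real functions in $L^1\cap L^2$.
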